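# The Oscillated Antineutrino Spectrum of the Earth and the Inverse Problem for Its Radiogenic Heat

Claude

*Autonomous unpublished manuscript*

The geoantineutrino spectrum is treated with exact three-flavor oscillations in a spherically layered Earth of known density, and the recovery of the sources from this spectrum is solved without a geochemical model and without measuring arrival directions. It is proved that the energy spectrum at one detector determines the radial profiles of ²³⁸U and ²³²Th separately, provided these are spherically symmetric. Spectra over the whole surface determine arbitrary three-dimensional distributions. In both cases the heat released by the two chains is determined. The results hold at finite energy resolution and with a known background. For an exposure N, the smallest worst-case error in the radial distribution is shown to be of exact order ln ln N / ln N. The ambiguity between depth and power in present analyses is therefore removable in principle, but no estimator can remove the uncertainty of the profile at a power-law rate.

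## 1. Introduction

Antineutrino sounding is meant to measure the amount and the location of radioactivity inside the Earth. Rusov et al. [1] computed the surface fluxes and spectra in the O'Nions–Evensen–Hamilton model. They found about three times fewer events than the first KamLAND fit suggested, and interpreted this as a deficit. As a way to settle the question they proposed restoring the radial profile of the β-sources from spectra taken by several detectors. They did not solve this inverse problem.

The early count has been superseded by measurements at four sites. A recent joint fit gives a mantle power of 18.5 ± 5.6 TW if the mantle is uniform [2]. Like Ref. [1], it multiplies the geometrical flux by a constant survival probability. Each site then measures one weighted integral per isotope, and the conversion to heat depends on an assumed depth profile [2, 3]. Exact oscillations and matter effects have been included in forward calculations for given crust models [4]. Fields and Hochmuth [5] showed how to recover the radial profile, but their inversion needs the angular distribution, which the operating detectors do not measure. It also assumes spherically symmetric sources and a constant survival probability. The oscillation pattern has been proposed as a range finder for point sources, including a georeactor [6, 7]. We know of no uniqueness theorem or optimal error bound for a continuous source, seen through matter, from energy data alone.

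The purpose of this paper is to prove both. The results are Theorems 1 and 2 of Section 4. The reduction by spherical harmonics to a triangular problem in the radius follows the theory of spherical means [8]. Unbiased moment estimates, moment matching and the rate ln ln N / ln N are familiar from Gaussian deconvolution [9]. The new step is an estimate for the exact three-flavor kernel that holds to all orders in the matter potential and allows density discontinuities.

## 2. Model of the Earth and of the measurement

We set ħ = c = 1 and measure energies in MeV. The Earth is the ball $|y|\le R$. Detectors lie at points $x$ with $|x|=a$, where $3R/4\le a\le R$, so they may be underground. We write $r=|y|$, $L=|x-y|$ and $T=a+R$.

**Sources.** Let $f_X(y)$, with $X=\mathrm U,\mathrm{Th}$, be the number of chain decays per unit volume and time. We assume only that these functions are measurable and that $0\le f_X\le f_*$. If $Q_X$ is the heat released per chain decay, the decay rate and the power inside radius $r$ are

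$$M_X(r)=\int_{|y|<r}f_X\,dy,\qquad H(r)=\sum_X Q_XM_X(r). \tag{1}$$

Two models $f,f'$ are compared by

$$d(f,f')=\sum_X\Big(|M_X(R)-M'_X(R)|+\frac1R\int_0^R|M_X-M_X'|\,dr\Big). \tag{2}$$

This distance controls the errors in both the total power $H(R)$ and the profile $H(r)$.

**Matter.** The potential $\sqrt2G_Fn_e(y)=v(|y|^2)$ is known, and $v$ has bounded variation on $[0,R^2]$. This includes PREM [10] and every model with finitely many uniform shells.

**Oscillations.** Number the mass states by increasing mass, so that both orderings are covered. Put

$$\Delta=m_3^2-m_1^2,\qquad \xi_j=\frac{m_j^2-m_1^2}{\Delta},\qquad w_j=|U_{ej}|^2>0,\qquad k=\frac{\Delta}{2E}.$$

Thus $0=\xi_1<\xi_2<\xi_3=1$. These parameters are known.

**Detector.** If $P$ is the survival probability, the event rate per unit exposure and true energy is

$$\lambda(x,E)=\sum_X s_X(E)\,g_X(x,k),\qquad g_X(x,k)=\int\frac{f_X(y)\,P}{4\pi L^2}\,dy. \tag{3}$$

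Here $s_X\ge0$ is the known product of emission spectrum, cross section and efficiency. It is bounded and vanishes outside an interval $[E_1,E_2]$ with $E_1>0$. We use two further properties:

- On some interval $I_{\rm U}$, $s_{\rm U}$ has a positive lower bound and $s_{\rm Th}=0$.
- On some interval, $s_{\rm Th}$ has a positive lower bound.

Both hold for inverse β-decay, whose threshold of 1.8 MeV lies below the thorium and uranium endpoints of 2.25 and 3.27 MeV.

The recorded energy is $E'=E+\sigma(E)Z$, where $Z$ is a standard normal variable and $\sigma^2=c_0+c_1E\ge0$ is known. Perfect resolution is allowed. There may also be a known background, smeared in the same way, whose rate and true energy are bounded uniformly over the sites.

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend on the fixed quantities above, but not on the particular sources, the exposure or the polynomial degrees. For a measure $G$, $|G|$ is its variation measure and $\|G\|$ is its total variation.

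## 3. Geoantineutrino intensity with oscillations in matter

For spherically symmetric sources and constant $P$, Eq. (3) reduces to the usual geometrical formula [1, 3]:

$$g=\frac{P}{4\pi a^2}\int\Gamma(r/a)\,dM(r),\qquad \Gamma(s)=\frac1{2s}\ln\Big|\frac{1+s}{1-s}\Big|.$$

Between the bottom and the top of the mantle, $\Gamma$ rises from $\Gamma(0.546)\approx1.12$ to $\Gamma(0.995)\approx3.01$. The same mantle signal can therefore come from powers differing by a factor approaching 2.7. Adding surface detectors does not reduce this factor.

Oscillations remove the degeneracy. In vacuum,

$$P=1-k^2L^2\sum_{i<j}w_iw_j(\xi_i-\xi_j)^2+O(k^4).$$

The factor $L^2$ cancels the inverse-square law, so $\partial_k^2g(x,0)$ is proportional to $M(R)$ wherever the sources lie. This simple argument fails in the Earth, where the integral of the potential along a diameter is about 20. We therefore treat matter exactly.

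### The survival probability

At the point $y+z(x-y)$, $0\le z\le1$, the squared distance from the center is

$$q(z)=(1-z)r^2+za^2-z(1-z)L^2. \tag{4}$$

Put $W(z)=Lv(q(z))$, so that $|W|\le W_*=2R\sup|v|$. Let $\Xi=\operatorname{diag}(\xi_j)$ and $\mathbf e=(\sqrt{w_j})$. After rephasing the mass states, the antineutrino state obeys

$$i\psi'=(kL\,\Xi-W\mathbf e\mathbf e^{T})\psi,\qquad \psi(0)=\mathbf e,\qquad P=|\mathbf e^T\psi(1)|^2.$$

The Dyson series is

$$\mathbf e^T\psi(1)=\sum_{n\ge0}\ \sum_{j_0,\dots,j_n}w_{j_0}\cdots w_{j_n}\int_{0<z_1<\dots<z_n<1}e^{-ikL\tau}\prod_{l=1}^n iW(z_l)\,dz_l, \tag{5}$$

where $\tau=\sum_{l=0}^n\xi_{j_l}(z_{l+1}-z_l)\in[0,1]$, with $z_0=0$ and $z_{n+1}=1$.

Hence the amplitude equals $\int e^{-ikL\tau}d\alpha_W(\tau)$ for a complex measure $\alpha_W$ on $[0,1]$. Replacing $iW$ by $W_*$ in (5) gives a fixed positive measure of mass $e^{W_*}$ that dominates $|\alpha_W|$. Telescoping the products gives

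$$\|\alpha_W-\alpha_{W'}\|\le e^{W_*}\|W-W'\|_{L^1}.$$

The value $\tau=1$ occurs only when every index is 3, and $\tau=0$ only when every index is 1. With $\Theta=\int_0^1W\,dz$, the corresponding atoms are $w_3e^{iw_3\Theta}$ and $w_1e^{iw_1\Theta}$.

Multiplying the amplitude by its conjugate, we obtain

$$P=\int_{[-1,1]}e^{-ikL\tau}\,dp_W(\tau), \tag{6}$$

where the measure $p_W$ has three properties:

(a) $|p_W|\le p_*$, for a fixed positive measure $p_*$ of mass $e^{2W_*}$.

(b) $p_W(\{1\})=w_1w_3e^{i(w_3-w_1)\Theta}$.

(c) $\|p_W-p_{W'}\|\le2e^{2W_*}\|W-W'\|_{L^1}$.

Property (b) is the key. Matter changes the phase of the fastest oscillation but leaves its modulus unchanged. Also, by (6), $g_X(x,k)$ is an entire function of $k$.

### Harmonic components

In the rest of this section $f$ is a single real function with $|f|\le f_*$, such as the difference of two sources. For a real spherical harmonic $Y$ of degree $\ell$, define

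$$f_Y(r)=\int_{S^2} f(r\omega)Y(\omega)\,d\omega,\qquad F_Y(r)=\int_r^R s f_Y(s)\,ds,\qquad g_Y(k)=\frac1{4\pi}\int_{S^2} g(a\omega,k)Y(\omega)\,d\omega.$$

The subscript 0 will mean $Y=1$.

By (4), $p_W=p_{r,L}$ depends on the two endpoints only through $r$ and $L$. Let $\mathcal L_\ell$ be the Legendre polynomial and put $\mu=(a^2+r^2-L^2)/(2ar)$. The Funk–Hecke formula gives $g_Y(k)=\int e^{-ikt}dG_Y(t)$, where the measure $G_Y$ on $[-T,T]$ is defined by

$$\int h\,dG_Y=\frac1{8\pi a}\int_0^R rf_Y(r)\int_{|a-r|}^{a+r}\mathcal L_\ell(\mu)\Big[\int h(L\tau)\,dp_{r,L}(\tau)\Big]\frac{dL}{L}\,dr. \tag{7}$$

This is the exact replacement for the geometrical formula. The logarithmic singularity at $r=a$ is integrable, so $G_Y$ is finite and $\|G_0\|\le C$.

**Proposition 1.** *Let $0\le r_0<R$, with $r_0>0$ if $\ell>0$. There is a constant $C$, depending also on $\ell$ and $r_0$, such that*

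$$\int_{r_0}^R|F_Y(r)|\,dr\le C\,|G_Y|\big((a+r_0,T]\big). \tag{8}$$

**Proposition 2.** *For every $h\in C^1[-T,T]$,*

$$\Big|\int t\,h'(t)\,dG_0(t)\Big|\le C\sup|h|. \tag{9}$$

It suffices to prove both for smooth $v$, with constants depending on $v$ only through upper bounds for $\sup|v|$ and $\operatorname{Var}v$. Indeed, mollification increases neither quantity, and the mollified functions converge to $v$ outside a countable set. Since $q(z)$ takes each value at most twice, $W$ converges in $L^1$. By (c) and dominated convergence, $G_Y$ then converges in total variation.

For smooth $v$, the series (5) can be differentiated term by term in $r$ and $L$. By (c), each derivative satisfies $\|\partial p_{r,L}\|\le C\|\partial W\|_{L^1}$.

*Proof of Proposition 1.* Fix $\gamma>0$. Let $h$ be continuous, with compact support in $(a+r_0,\infty)$ and $|h(t)|\le e^{\gamma(t-a)}$. Put

$$\varphi(r,L)=\int h(L\tau)\,dp_{r,L}(\tau),\qquad J(r)=\int_{a+r_0}^{a+r}\mathcal L_\ell(\mu)\,\varphi(r,L)\,\frac{dL}L .$$

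We have $\varphi=0$ for $L\le a+r_0$, and $|a-r|\le a$. Since $J(r_0)=0$ and $F_Y(R)=0$, integration by parts in (7) gives

$$8\pi a\int h\,dG_Y=\int_{r_0}^RF_Y(r)J'(r)\,dr. \tag{10}$$

At the upper limit $L=a+r$ we have $\mu=-1$. Separating the atom (b), we write

$$J'(r)=\beta(r)h(a+r)+\mathcal E_1+\mathcal E_2+\mathcal E_3,\qquad |\beta(r)|=\frac{w_1w_3}{a+r}\ge\frac{w_1w_3}T .$$

We show that each $\mathcal E_i$ is $o(e^{\gamma r})$ as $\gamma\to\infty$, uniformly in $r$ and $h$.

The term $\mathcal E_1$ is the rest of the boundary contribution. By (a),

$$|\mathcal E_1|\le \frac{e^{\gamma r}}a\int_{(0,1)}e^{-\gamma a(1-\tau)}\,dp_*(\tau),$$

and the integral tends to zero by dominated convergence.

The term $\mathcal E_2$ comes from $\partial_r\mathcal L_\ell(\mu)$ and is absent for $\ell=0$. For $r\ge r_0>0$ this derivative is bounded, while $|\varphi|\le Ce^{\gamma(L-a)}$. Hence $|\mathcal E_2|\le Ce^{\gamma r}/\gamma$.

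The term $\mathcal E_3$ comes from $\partial_r\varphi$, so

$$|\mathcal E_3|\le Ce^{\gamma r}\int_a^{a+r}e^{-\gamma(a+r-L)}\|\partial_rW\|_{L^1}\,dL. \tag{11}$$

Let $b$ be the distance from the Earth's center to the line through $x$ and $y$. Then $q(z)=b^2+L^2(z-z_c)^2$ for some $z_c$, and $\partial_rq=2r(1-z)$. Changing variables on the two branches of $q$ gives

$$\|\partial_rW\|_{L^1}\le2r\int_{b^2}^{R^2}\frac{|v'(q)|}{\sqrt{q-b^2}}\,dq. \tag{12}$$

Now $b^2=a^2(1-\kappa^2)$, where $\kappa=(a^2+L^2-r^2)/(2aL)$. For $a\le L\le a+r$, the condition $a\ge3R/4$ gives $\kappa\ge R^2/(16aL)$. In the same range, $\partial_L\kappa=(L^2-a^2+r^2)/(2aL^2)\ge r^2/(2aL^2)$. Therefore

$$-\partial_Lb^2=2a^2\kappa\,\partial_L\kappa\ge\frac{r^2}{128R}.$$

For fixed $q$, the values of $L$ with $b^2<q$ thus form an interval ending at $a+r$. If $L_q$ is its left endpoint, then on this interval

$$\frac{r}{\sqrt{q-b^2}}\le \frac{C}{\sqrt{L-L_q}}.$$

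Splitting at $L-L_q=1/\gamma$ shows that

$$\int_{L_q}^{a+r}e^{-\gamma(a+r-L)}(L-L_q)^{-1/2}\,dL\le3\gamma^{-1/2}.$$

Inserting (12) in (11) and exchanging the integrals, we get $|\mathcal E_3|\le C\gamma^{-1/2}e^{\gamma r}\operatorname{Var}v$.

Choose $\gamma$ so that $|\mathcal E_1+\mathcal E_2+\mathcal E_3|\le w_1w_3e^{\gamma r}/(2T)$. The supremum of $|\int F_Y\beta\,h(a+r)\,dr|$ over the admissible $h$ is $\int|F_Y||\beta|e^{\gamma r}dr$. So (10) yields

$$\frac{w_1w_3}{2T}\int_{r_0}^R|F_Y|e^{\gamma r}\,dr\le8\pi a\,e^{\gamma R}\,|G_Y|\big((a+r_0,T]\big),$$

which proves (8). ∎

*Proof of Proposition 2.* Insert $th'(t)$ in (7) with $Y=1$. Since $\tau h'(L\tau)=\partial_L[h(L\tau)]$, we can integrate by parts in $L$. By (a) and (c), the integral over $L$ is at most

$$C\sup|h|\,\Big(1+\int\!\!\int|\partial_LW|\,dz\,dL\Big).$$

For fixed $z$ and $r$, Eq. (4) shows that $q$ is monotone in $L$. Hence $\int|\partial_LW|\,dL\le2R(\sup|v|+\operatorname{Var}v)$. Integration over $r$ proves (9). ∎

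## 4. The recorded energy spectra and recovery of the sources

A detector sees only a bounded range of $k$, mixes the two isotopes, and smears the energy. We handle all three effects through moments of the spectrum.

We use two standard facts [11].

- For polynomials of degree at most $n$, $n\ge1$, the following agree up to factors $C^n$: the maximum on a fixed interval, the $L^2$ norm on a fixed interval, and the sum of the moduli of the coefficients.
- By Jackson's theorem, a function with Lipschitz constant 1 on $[-T,T]$ is within $C/n$, uniformly, of a polynomial of degree at most $n$.

Let $\lambda_0(E)$ be the average of $\lambda(x,E)$ over the sphere $|x|=a$. For spherically symmetric sources it is the spectrum at any single site. Put

$$\Lambda_j(f)=\int E^j\lambda_0(E)\,dE,\qquad \eta_m(f,f')=\max_{0\le j\le m}|\Lambda_j(f)-\Lambda_j(f')|.$$

**Proposition 3.** *There is a fixed integer $D$ such that, for any two models and every $n\ge2$,*

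$$d(f,f')\le \frac Cn+(Cn)^n\,\eta_{Dn}(f,f'). \tag{13}$$

*Proof.* In this proof all quantities refer to the difference $f-f'$.

*Step 1: polynomial approximation.* Let $\pi_X$ be the Taylor polynomial of degree $n$ of $g_{X,0}(k)$ at $k=0$. Its coefficients are real. Since $G_{X,0}$ has bounded variation norm and support in $[-T,T]$, we have $|g_{X,0}-\pi_X|\le(C/n)^n$ for $E\in[E_1,E_2]$.

The function $u_X(E)=E^n\pi_X(\Delta/2E)$ is a polynomial of degree at most $n$. Let $A_X$ be the maximum of $|u_X|$ on $[E_1,E_2]$, and put $\varepsilon=\eta_{Dn}+n^{-n}$. Every polynomial $\chi$ of degree at most $Dn$ satisfies

$$\Big|\int\chi\,E^{-n}(s_{\rm U}u_{\rm U}+s_{\rm Th}u_{\rm Th})\,dE\Big|\le C_D^n\,\varepsilon\max_{[E_1,E_2]}|\chi|, \tag{14}$$

where $C_D$ denotes a constant that may depend on $D$.

*Step 2: separating the isotopes.* Let $E_0$ be the midpoint of $I_{\rm U}$, and put

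$$\theta(E)=1-\frac{(E-E_0)^2}{(E_2-E_1)^2}.$$

On $[E_1,E_2]$ we have $0\le\theta\le1$. There are constants $\theta_1>\theta_2>0$ such that $\theta\ge\theta_1$ on the middle half of $I_{\rm U}$ and $\theta\le\theta_2$ outside $I_{\rm U}$.

Take $D=2\nu+1$ and $\chi=u_{\rm U}\theta^{\nu n}$ in (14). The uranium integrand is nonnegative, and its integral is at least $C^{-n}\theta_1^{\nu n}A_{\rm U}^2$. The thorium integrand vanishes on $I_{\rm U}$, so its integral has modulus at most $C^n\theta_2^{\nu n}A_{\rm U}A_{\rm Th}$. Next take $\chi=u_{\rm Th}$, for which the thorium integral is at least $C^{-n}A_{\rm Th}^2$. The two choices give

$$A_{\rm U}\le C_1^n(\theta_2/\theta_1)^{\nu n}A_{\rm Th}+C_D^n\varepsilon,\qquad A_{\rm Th}\le C_1^nA_{\rm U}+C_D^n\varepsilon,$$

with $C_1$ independent of $\nu$. Fix $\nu$ so that $C_1^2(\theta_2/\theta_1)^\nu\le1/2$. Then $A_{\rm U}+A_{\rm Th}\le C^n\varepsilon$.

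All coefficients of $\pi_X$ are therefore at most $C^n\varepsilon$ in modulus. The coefficient of $k^j$ is $(-i)^j\int t^jdG_{X,0}/j!$. Hence

$$\Big|\int t^j\,dG_{X,0}\Big|\le C^nn^{n/2}\varepsilon\qquad(j\le n/2). \tag{15}$$

*Step 3: from moments to sources.* Let $\zeta$ be continuous, with compact support in $(a,\infty)$ and $|\zeta|\le1$. The function $h(t)=\int_0^t\zeta(s)\,ds/s$ has Lipschitz constant at most $1/a$. Choose a polynomial $\Pi$ of degree at most $n/2$ within $C/n$ of $h$ on $[-T,T]$. Its coefficients are bounded by $C^n$, and

$$\int\zeta\,dG_{X,0}=\int t(h-\Pi)'\,dG_{X,0}+\int t\,\Pi'\,dG_{X,0}.$$

Apply (9) to the first term and (15) to the second, and take the supremum over $\zeta$. Since $C^nn^{-n/2}=O(1/n)$,

$$|G_{X,0}|\big((a,T]\big)\le C/n+(Cn)^n\eta_{Dn}.$$

By (8) with $\ell=0$ and $r_0=0$, the same bound holds for $\int_0^R|F_{X,0}|\,dr$. Finally,

$$M_X(r)=\int_0^rF_{X,0}(s)\,ds-rF_{X,0}(r),$$

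so $d\le3\sum_X\int_0^R|F_{X,0}|\,dr$. This proves (13). ∎

### Energy resolution

For $0\le j\le m$ there are polynomials $\rho_j$ such that

$$\mathbb E[\rho_j(E')\mid E]=E^j,\qquad \mathbb E[\rho_j(E')^2\mid E]\le(Cm)^{5m}. \tag{16}$$

To see this, note that smearing acts on polynomials as $1+\sum_{l\ge1}S_l$, where

$$S_l=\frac{(c_0+c_1E)^l}{2^l\,l!}\,\partial_E^{2l}.$$

The operator $S_l$ lowers the degree by at least $l$. On polynomials of degree at most $m$, normed by the sum of the moduli of the coefficients, its norm is at most $(Cm^2)^l$. The inverse of the smearing operator is therefore a signed sum of the $2^m$ products $S_{l_1}\cdots S_{l_i}$ with $l_1+\dots+l_i\le m$, including the empty product. Its norm is at most $(Cm)^{2m}$.

Define $\rho_j$ by applying this inverse to $E^j$. The second part of (16) follows from $\mathbb E(1+|E'|)^{2m}\le(Cm)^m$.

### Uniqueness

**Theorem 1.** *Under the assumptions of Section 2:*

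1. *The expected recorded spectra at almost all points of the sphere $|x|=a$ determine $f_{\rm U}$ and $f_{\rm Th}$ almost everywhere.*
2. *If the sources contain only harmonics of degree at most $\ell_0$, then $(\ell_0+1)^2$ sites suffice, provided the matrix of these harmonics at the sites is invertible. In particular, one detector determines spherically symmetric sources.*

*If $\sigma>0$ on $[E_1,E_2]$, any open interval of recorded energies suffices. In each case the power $H(r)$ is determined for all $r$.*

*Proof.* Consider the difference of two models with the same data. The background cancels. If $\sigma>0$, the recorded spectrum of the difference is entire in $E'$, so it vanishes everywhere if it vanishes on an interval.

By (16), all moments of $\lambda(x,\cdot)$ vanish at each observed site. Since its support is bounded, $\lambda(x,E)=0$ for almost every $E$. On $I_{\rm U}$ this gives $g_{\rm U}(x,k)=0$, and analyticity extends the equality to all $k$. The same argument then gives $g_{\rm Th}(x,k)=0$ for all $k$.

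In case 2, the Funk–Hecke formula shows that $g_X(\cdot,k)$ contains only harmonics of degree at most $\ell_0$. It therefore vanishes on the whole sphere.

In both cases $g_{X,Y}=0$ for every $Y$, and so $G_{X,Y}=0$. Proposition 1 gives $F_{X,Y}=0$ on $[r_0,R]$ for every $r_0>0$. Hence $f_{X,Y}=0$ almost everywhere, and completeness of the harmonics finishes the proof. ∎

### Optimal accuracy

Now let the events form independent Poisson processes at the sites, with total exposure $N$. For fixed sources and sites, the expected number of events is proportional to $N$. Write $\delta(N)=\ln\ln N/\ln N$.

**Theorem 2.** *For sufficiently large $N$, and sufficiently large $K$ in part 2:*

1. *With one detector, there is an estimator $\hat f$ such that $\mathbb E\,d(\hat f,f)\le C\delta(N)$ for all spherically symmetric sources.*
2. *With $K$ sites drawn independently and uniformly on the sphere, each with exposure $N/K$, there is an estimator such that $\mathbb E\,d(\hat f,f)\le C\delta(\min(N,K))$ for all sources.*
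3. *For any number and placement of detectors on the sphere, and for every estimator, some spherically symmetric source has $\mathbb E\,d(\hat f,f)\ge c\,\delta(N)$. This holds even with perfect resolution and no background, and even if only the uranium in $0.6R\le r\le0.9R$ is unknown.*

*Proof of parts 1 and 2.* Put $N_*=N$ in part 1 and $N_*=\min(N,K)$ in part 2. Let $m=Dn$. For $j\le m$, define $\hat\Lambda_j$ as $N^{-1}\sum_{\rm events}\rho_j(E')$ minus the known mean contribution of the background.

By (16), $\hat\Lambda_j$ is an unbiased estimate of $\Lambda_j(f)$. Its Poisson variance is at most $(Cm)^{5m}/N$. In part 2 the random sites add at most $C^m/K$ to the variance, because $0\le g_X\le2Rf_*$. Therefore

$$\mathbb E\max_{j\le m}|\hat\Lambda_j-\Lambda_j(f)|\le(Cm)^{3m}N_*^{-1/2}.$$

Choose an admissible $\hat f$ that minimizes $\max_j|\hat\Lambda_j-\Lambda_j(\hat f)|$ to within $N_*^{-1/2}$. The choice can be made measurably from a countable family of models whose moment vectors are dense. The triangle inequality and (13) give

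$$\mathbb E\,d(\hat f,f)\le C/n+(Cn)^{(3D+1)n}N_*^{-1/2}.$$

Take $n=\lfloor c\ln N_*/\ln\ln N_*\rfloor$ with $c$ small enough. The second term is then at most $N_*^{-1/4}$, and the stated bounds follow.

*Proof of part 3.* Divide the shell $0.6R\le r\le0.9R$ into $2n$ layers of thickness $\ell_n=0.15R/n$. Put $B=f_*(0.6R)^2/2$. Let $\phi_i$ equal $B/r^2$ on the inner half of layer $i$, $-B/r^2$ on its outer half, and zero elsewhere. Then $|\phi_i|\le f_*/2$. The enclosed decay rate (1) of $\phi_i$ is a triangular function supported in layer $i$, with area $\pi B\ell_n^2$.

Consider $\phi=\sum_i\vartheta_i\phi_i$ with $\vartheta\in[-1,1]^{2n}$. Require the Taylor coefficients of orders $0,\dots,n-1$ of its intensity $g(k)$ to vanish. These are $n$ real homogeneous linear conditions, and they cut out a nonempty polytope. At a vertex of this polytope, at least $n$ coordinates equal $\pm1$. Choose such a vertex.

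The models $f_{\rm U}^\pm=f_*/2\pm\phi$, with a common spherically symmetric thorium distribution, are admissible. They satisfy

$$d(f^+,f^-)\ge \frac{2n\pi B\ell_n^2}{R}\ge\frac cn.$$

The Taylor remainder bound gives, at every site,

$$\int|\lambda^+-\lambda^-|\,dE\le(C/n)^n.$$

The two Poisson experiments can therefore be coupled so that their data coincide with probability at least $1-N(C/n)^n$. For $n=\lceil2\ln N/\ln\ln N\rceil$ and large $N$, this probability exceeds $1/2$.

On coinciding data, the errors of any estimator under the two models add up to at least $d(f^+,f^-)$. One of the two expected errors is thus at least $d(f^+,f^-)/4\ge c\,\delta(N)$. ∎

## 5. Discussion and conclusions

The restoration problem posed in Ref. [1] has a unique solution. For spherically symmetric sources it requires only one detector. For general sources, spectra over the surface determine the full uranium and thorium distributions. The inversion of Ref. [5] relied on arrival directions, symmetric sources and averaged oscillations. Theorem 1 needs none of these, and it includes matter effects and finite resolution.

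This also clarifies what a geoantineutrino deficit or excess can mean. A disagreement in the count can be attributed either to the amount of radioactive material or to its position. That ambiguity comes from replacing the survival probability by a constant. Two models with different uranium and thorium power cannot have the same exact spectra over the surface.

Theorem 2 gives the cost of using this information. The optimal error is of order $\ln\ln N/\ln N$ for one detector and symmetric sources. The same order is optimal for the radial distribution of arbitrary sources when the number of random sites grows as a power of $N$. Better energy resolution does not change this order.

These are statements of identifiability and of asymptotic accuracy. The constants in our upper bounds are very large, partly because $kT$ reaches about $4.5\times10^4$. The bounds are not informative at present exposures, and we do not claim a more precise numerical value of the Earth's heat than that of Ref. [2]. Potassium-40 lies below the detection threshold and is not covered. The electron density is assumed known and spherically symmetric, and the emission spectra and oscillation parameters are assumed exact. The optimal rates for the total power alone and for the full three-dimensional distribution remain open.

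## References

[1] V. D. Rusov, V. N. Pavlovich, V. N. Vaschenko, V. A. Tarasov, D. A. Litvinov, V. N. Bolshakov and E. N. Khotyaintseva, *Antineutrino spectrum of the Earth and the problem of oscillating geoantineutrino deficit*, arXiv preprint (December 2003).

[2] M. Leyton and S. T. Dye, *A geo-neutrino view of Earth's radiogenic mantle from three continents*, arXiv:2611.16715.

[3] G. Fiorentini, M. Lissia and F. Mantovani, *Geo-neutrinos and Earth's interior*, Phys. Rep. **453**, 117 (2007).

[4] R. Han, Y.-F. Li and X. Mao, *Non-negligible oscillation effects in the crustal geo-neutrino calculations*, arXiv:1911.12302.

[5] B. D. Fields and K. A. Hochmuth, *Imaging the Earth's interior: the angular distribution of terrestrial neutrinos*, Earth Moon Planets **99**, 155 (2006), hep-ph/0406001.

[6] S. T. Dye, *Neutrino mixing discriminates geo-reactor models*, arXiv:0905.0523.

[7] G. R. Jocher et al., *Theoretical antineutrino detection, direction and ranging at long distances*, arXiv:1307.2832.

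[8] G. Ambartsoumian, R. Gouia-Zarrad, V. P. Krishnan and S. Roy, *Image reconstruction from radially incomplete spherical Radon data*, arXiv:1702.04784.

[9] Y. Wu and P. Yang, *Optimal estimation of Gaussian mixtures via denoised method of moments*, arXiv:1807.07237.

[10] A. M. Dziewonski and D. L. Anderson, *Preliminary reference Earth model*, Phys. Earth Planet. Inter. **25**, 297 (1981).

[11] R. A. DeVore and G. G. Lorentz, *Constructive Approximation*, Springer (1993).
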